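\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\La}{\operatorname{La}}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\title{The second-order term for the largest families\\ without a tree poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

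\begin{document}
\maketitle

\begin{abstract}
Let $\La(n,T)$ be the largest size of a family of subsets of $[n]$ with no
copy of the poset $T$. Bukh found its leading term when the Hasse diagram of
$T$ is a tree. We prove a sharp second-order form of his theorem, which is an
analogue of the Erd\H{o}s--S\'os theorem for the Boolean lattice. If the tree
poset $T$ has fixed height $h$ and $t=o(n)$ elements, then $\La(n,T)$ exceeds
the size of the $h-1$ middle levels by at most
\[
 (2+o(1))\,\frac{t-h}{n}\binom{n}{\lfloor n/2\rfloor}.
\]
This is best possible for all fixed $t\ge h\ge2$. We also determine the
second-order term of $\La(n,T)$ for every series--parallel tree poset, a class
that includes forks, batons and all rooted trees. The answer is an explicit
finite maximum. It can depend on the parity of $n$, and it is not always
attained on consecutive levels.
\end{abstract}

\section{Introduction}

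Write $[n]=\{1,\ldots,n\}$ and $M_n=\binom n{\lfloor n/2\rfloor}$, and let
$\Sigma(n,k)$ be the sum of the $k$ largest binomial coefficients $\binom nj$.
A \emph{copy} of a finite poset $P$ in another poset is an injection $\varphi$
such that $x<y$ implies $\varphi(x)<\varphi(y)$. A family
$\cF\subseteq2^{[n]}$, ordered by inclusion, is \emph{$P$-free} if it contains
no copy of $P$, and $\La(n,P)$ is the largest size of such a family. The
\emph{height} of $P$ is the number of elements in a longest chain. The subject
begins with the case in which $P$ is itself a chain.

\begin{theorem}[Sperner~\cite{Sperner}; Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
If $P$ is a chain with $h$ elements, then $\La(n,P)=\Sigma(n,h-1)$.
\end{theorem}

A \emph{tree poset} is a poset whose Hasse diagram is a tree. Bukh showed that,
to first order, every tree poset behaves like its longest chain.

\begin{theorem}[Bukh~\cite{Bukh}]\label{thm:bukh}
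If $T$ is a tree poset of height $h$, then
\[
 \La(n,T)=\Sigma(n,h-1)+O_T(M_n/n).
\]
\end{theorem}

The constant given by his proof is exponential in $|T|$. The question of its
true value is older than the theorem. Let $V_r$ be the \emph{$r$-fork}, which
has one element below $r$ others. Katona and Tarj\'an~\cite{KT} bounded the
coefficient of $M_n/n$ for $V_2$ between $1$ and $2$. Thanh~\cite{Thanh} and
De Bonis and Katona~\cite{DBK} bounded the coefficient for $V_r$ between $r-1$
and $2(r-1)$. This gap was closed only recently.

\begin{theorem}[De Bonis and Katona~\cite{DBK}; Zhan, Lu and Zhao~\cite{ZLZ}]
\label{thm:fork}
For fixed $r\ge2$,
\[
 \La(n,V_r)=M_n+\bigl(2(r-1)+o(1)\bigr)M_n/n.
\]
\end{theorem}

For other trees the known bounds are further apart. For $h\ge3$, the
\emph{baton} $B_h(r,r')$ is obtained from a chain with $h$ elements by
replacing its bottom with $r$ incomparable elements and its top with $r'$
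incomparable elements.

\begin{theorem}[Griggs and Lu~\cite{GL}; lower bound from~\cite{DBK}]\label{thm:GL}
For fixed $h,r,r'$,
\[
 \max\{r,r'\}-1-o(1)\le\frac{\La(n,B_h(r,r'))-\Sigma(n,h-1)}{M_n/n}
 \le2h(r+r'-2)+o(1).
\]
A fixed tree poset $T$ of height $2$ with $t$ elements satisfies
$\La(n,T)\le M_n+(16t+o(1))M_n/n$.
\end{theorem}

The older lower bounds keep the middle levels whole and add a Graham--Sloane
type code~\cite{GS} on the next level. Zhan, Lu and Zhao instead move a small
part of the middle level one step up. They select this part by means of a
sequence of disjoint blocks of rapidly growing sizes.

Our first result gives the best error term in Theorem~\ref{thm:bukh} in terms
of the size and the height of the tree. Each element outside a longest chain
is worth at most about $2M_n/n$ sets, whatever the shape of the tree.

\begin{theorem}\label{thm:main}
For every $h\ge2$ there is $c>0$ such that every tree poset $T$ of height $h$
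with $t\le cn$ elements satisfies
\[
 \La(n,T)\le\Sigma(n,h-1)+\frac{2(t-h)}n
 \left(1+O_h\Bigl(\frac tn+n^{-1/3}\Bigr)\right)M_n.
\]
For all fixed $t\ge h\ge2$, some tree poset $T$ of height $h$ with $t$
elements satisfies $\La(n,T)=\Sigma(n,h-1)+(2(t-h)+o(1))M_n/n$.
\end{theorem}

Our second result gives the coefficient for individual trees. Call a tree
poset \emph{centered} if it has an element $z$ that is comparable to all the
others. These are exactly the series--parallel tree posets. Such a poset
consists of two rooted trees, $T^-=\{x:x\le z\}$ and $T^+=\{x:x\ge z\}$,
joined at $z$.

The \emph{rank} $\rho(x)$ of an element $x$ is the size of a longest chain
with top $x$. For $\bs=(s_1,\ldots,s_k)\in\mathbb Z_{\ge0}^k$ and
$0\le m\le k$, let $R_m(\bs)$ be the following centered tree of height $k+1$.
It has a single element of rank $m+1$. For $m<i\le k$, every element of rank
$i$ has $s_i+1$ upper covers. For $1\le i\le m$, every element of rank $i+1$
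has $s_i+1$ lower covers.

Let $T$ be a centered tree of height $k+1$, with a chosen center $z$ of rank
$m+1$. Let $\ba=(a_1,\ldots,a_k)$ be a strictly increasing sequence of
integers in $[0,n]$. We call $(\ba,\bs)$ \emph{admissible for $T$} if
\begin{enumerate}
 \item[(A1)] $T$ contains a copy of $R_m(\bs)$;
 \item[(A2)] whenever $a_{i+1}=a_i+1$, we have $s_i\le s_{i+1}$ if $i>m$, and
 $s_i\ge s_{i+1}$ if $i<m$.
\end{enumerate}

\begin{theorem}\label{thm:centered}
For every fixed centered tree poset $T$ of height $k+1\ge2$,
\[
 \La(n,T)=\max_{(\ba,\bs)}\ \sum_{i=1}^k
 \left(\binom n{a_i}+\frac{2s_i}nM_n\right)+o(M_n/n),
\]
where the maximum is over the pairs that are admissible for $T$.
\end{theorem}

Denote this maximum by $\Lambda_n$. Taking $\bs=\boldsymbol0$ shows that
$\Lambda_n\ge\Sigma(n,k)=kM_n-O(M_n/n)$. By (A1) we have $s_i<|T|$, so a
maximizing pair satisfies
\begin{equation}\label{eq:bounded}
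 a_i=n/2+O_T(1)\qquad(1\le i\le k).
\end{equation}
Thus only boundedly many pairs have to be compared. Theorem~\ref{thm:fork} is
the case $k=1$. Here are three other cases.

\begin{corollary}\label{cor:examples}
Let $\La(n,T)=\Sigma(n,h-1)+(\gamma+o(1))M_n/n$, where $h$ is the height of $T$.
\begin{enumerate}
 \item[(i)] For the baton $B_h(r,r')$, we have $\gamma=2(r+r'-2)$.
 \item[(ii)] For the complete $r$-ary rooted tree, we have $\gamma=2(h-1)(r-1)$.
 \item[(iii)] If $T$ consists of one element below $r\ge3$ disjoint
 two-element chains, then $\gamma=2(r-2)$ for even $n$ and $\gamma=2(r-3)$ for
 odd $n$.
\end{enumerate}
\end{corollary}

In (iii) with $r\ge4$, the maximum is attained only when the two levels are
not consecutive. For trees that are not centered we prove only the upper bound
of Theorem~\ref{thm:main}, and we do not determine their individual
coefficients.

Our construction runs the block construction of Zhan, Lu and Zhao~\cite{ZLZ}
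on several levels at once, in both directions. The upper bounds use Lubell's
random chains~\cite{Lubell} and marked chains as in Bukh~\cite{Bukh}. For
Theorem~\ref{thm:main} we also adapt the prefix counting from the recent proof
of the Erd\H{o}s--S\'os conjecture, found by GPT-6 Astra. See~\cite{RS,Wood}
for accounts of that proof and~\cite{MV1,MV2} for extensions to digraphs and
tight trees. We need a version for weighted chains in which the $h-1$ edges of
a longest chain of $T$ cost nothing, together with weights for which every
other edge costs only about $2/n$.

Section~\ref{sec:construction} contains the construction and both lower
bounds. Section~\ref{sec:chains} defines and estimates the weights. The upper
bounds in Theorems~\ref{thm:main} and~\ref{thm:centered} are proved in
Sections~\ref{sec:growth} and~\ref{sec:centered}, respectively. We abbreviate
$A\cup\{x\}$ to $A+x$ and $\max\{y,0\}$ to $y_+$.

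\section{Construction}\label{sec:construction}

Let $X$ be a finite set and let $P$ be a uniformly random subset of $X$. For
$f:2^X\to\mathbb R$, put
\begin{equation}\label{eq:alpha}
 \alpha(f)=\E\bigl[(2|P|-|X|)f(P)\bigr]
 =\E\sum_{x\in X\setminus P}\bigl(f(P+x)-f(P)\bigr).
\end{equation}
Both expressions equal $\frac12\sum_{x\in X}\E[f(P+x)-f(P\setminus\{x\})]$.
The next lemma is essentially the case $r=2$ of the construction
in~\cite{ZLZ}. We include a short proof.

\begin{lemma}\label{lem:blocks}
For every $0<\varepsilon<1$ there are a finite set $X$ and a family
$\cU\subseteq2^X$ such that
$\Pr(P\in\cU)\le\varepsilon$ and $\alpha(1_{\cU})\ge1-\varepsilon$, and such
that for each $P\notin\cU$ there is at most one $x$ with $P+x\in\cU$.
\end{lemma}

\begin{proof}
Let $b\ge4/\varepsilon$ be a power of $2$. For $d=b^3,b^6,\ldots,b^{3b^3}$, in
this order, take $2^d/(b^2d)$ blocks of size $d$. Let $X_1,X_2,\ldots$ be the
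resulting list of pairwise disjoint blocks, and let $X$ be their union. Put
$d_i=|X_i|$ and $q_i=d_i2^{-d_i}=\Pr(|X_i\setminus P|=1)$. The numbers $q_i$
for the blocks of any one size sum to $b^{-2}$, so $\sum_iq_i=b$.

Let $i(P)$ be the least $i$ with $|X_i\setminus P|\le1$, if there is one. Let
$\cU$ consist of the sets $P$ for which $i(P)$ exists and
$X_{i(P)}\subseteq P$. Then
\[
 \Pr(P\in\cU)\le\sum_i\frac{q_i}{d_i}\le b^{-2},\qquad
 \Pr(i(P)\text{ does not exist})\le\prod_i(1-q_i)\le e^{-b}.
\]

Suppose that $P\notin\cU$ and $P+x\in\cU$. Then $i(P)=i(P+x)$, and $x$ is the
only element of $X_{i(P)}\setminus P$. Conversely, if $P\notin\cU$ and $i(P)$
exists, then adding this element gives a member of $\cU$. This proves the last
assertion. It also shows that the positive terms on the right
of~\eqref{eq:alpha} contribute at least $1-e^{-b}-b^{-2}$.

Suppose next that $P\in\cU$ and $P+x\notin\cU$. Then $x$ lies in a block $X_i$
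with $i<i(P)$ and $|X_i\setminus P|=2$. Hence the negative terms contribute,
in absolute value, at most
\[
 \sum_{i<j}2\binom{d_i}2 2^{-d_i}2^{-d_j}
 \le\sum_{i<j}q_iq_j\frac{d_i}{d_j}\le b^3\cdot b^{-4}+b^2\cdot b^{-3}=\frac2b.
\]
Here we separated the pairs of blocks of equal size from the other pairs.
Therefore $\alpha(1_{\cU})\ge1-4/b\ge1-\varepsilon$.
\end{proof}

Fix $m$, $\bs$ and $\varepsilon$, and let $\ba$ be a strictly increasing
sequence satisfying (A2). For large $n$, choose pairwise disjoint copies
$X^j\subseteq[n]$ of $X$ for $1\le j\le\max_is_i$, with corresponding families
$\cU^j$. Let $Z$ be the union of the sets $X^j$. For $P\subseteq Z$, put
$g_s(P)=1$ if $P\cap X^j\in\cU^j$ for some $j\le s$, and $g_s(P)=0$ otherwise.
Then $0=g_0\le g_1\le g_2\le\cdots$. If $g_s(P)=0$, then at most $s$ elements
$x$ satisfy $g_s(P+x)=1$. The sets $P\cap X^j$ are independent,
so~\eqref{eq:alpha} gives
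\begin{equation}\label{eq:gs}
 \E g_s\le s\varepsilon,\qquad
 \alpha(g_s)=s(1-\E1_{\cU})^{s-1}\alpha(1_{\cU})\ge s(1-\varepsilon)^s.
\end{equation}
Define $f_i(P)=g_{s_i}(P)$ for $i>m$, and $f_i(P)=-g_{s_i}(Z\setminus P)$ for
$i\le m$. Our family is the union of the $k$ layers
\[
 \cL_i=\{A\subseteq[n]:|A|=a_i+f_i(A\cap Z)\}\qquad(1\le i\le k).
\]

\begin{lemma}\label{lem:free}
The layers are pairwise disjoint, and their union is $R_m(\bs)$-free.
\end{lemma}

\begin{proof}
We always have $f_i\le f_{i+1}+1$. If $a_{i+1}=a_i+1$, then $f_i\le f_{i+1}$,
by (A2) when $i\ne m$ and trivially when $i=m$. Thus $a_i+f_i(P)$ is strictly
increasing in $i$ for every $P$, and the layers are disjoint.

The sizes in $\cL_i$ lie in $\{a_i,a_i+1\}$ if $i>m$, and in $\{a_i-1,a_i\}$
if $i\le m$. Consequently, if $A\in\cL_i$, $B\in\cL_j$ and $A\subsetneq B$,
then $i\le j$. For $i>m$, a member of $\cL_i$ has at most $s_i$ proper
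supersets in $\cL_i$. For $i\le m$, it has at most $s_i$ proper subsets in
$\cL_i$.

Suppose that there is a copy of $R_m(\bs)$ whose center lies in a layer of
index at least $m+1$. If an element of rank $i$, where $m<i\le k$, lies in a
layer of index at least $i$, then one of its $s_i+1$ upper covers lies in a
layer of index at least $i+1$. Starting at the center, we reach a layer of
index at least $k+1$, which is impossible. If the center lies in a layer of
index at most $m$, the same argument downwards reaches a layer of index at
most $0$.
\end{proof}

\begin{proposition}\label{prop:lower}
Fix $m$ and $\bs$. If the strictly increasing sequence $\ba$ satisfies
\textup{(A2)} and $a_i=n/2+O(1)$ for every $i$, then
\[
 \La(n,R_m(\bs))\ge\sum_{i=1}^k\left(\binom n{a_i}+\frac{2s_i}nM_n\right)
 -o(M_n/n).
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon$, so that $d=|Z|$ is fixed. Let $P\subseteq Z$, $j=a_i-|P|$
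and $e\in\{-1,0,1\}$. We have $\binom{n-d}j=(1+o(1))2^{-d}M_n$. Taking ratios
of neighboring binomial coefficients gives
\[
 \binom{n-d}{j+e}-\binom{n-d}j
 =2^{-d}\,\frac{2M_n}n\bigl(e(2|P|-d)+e(n-2a_i)-e^2+o(1)\bigr).
\]
Put $e=f_i(P)$ and sum over $P$. Since $\alpha(f_i)=\alpha(g_{s_i})$, we
obtain from~\eqref{eq:gs}
\[
 |\cL_i|-\binom n{a_i}\ge\frac{2M_n}n
 \Bigl(s_i(1-\varepsilon)^{s_i}-(|n-2a_i|+1)s_i\varepsilon-o(1)\Bigr).
\]
Now sum over $i$ and apply Lemma~\ref{lem:free}. The result follows because
$\varepsilon$ is arbitrary.
\end{proof}

By (A1) and~\eqref{eq:bounded}, Proposition~\ref{prop:lower} gives the lower
bound in Theorem~\ref{thm:centered}. It also gives the lower bound in
Theorem~\ref{thm:main}: take $k=h-1$, $m=0$, $\bs=(0,\ldots,0,t-h)$ and the
$k$ middle levels. The tree $R_0(\bs)$ then has height $h$ and $t$ elements.

\section{Counting marked chains}\label{sec:chains}

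In this section and the next, $h=k+1\ge2$ is fixed and $h\le t\le cn$, where
$c=c(h)$ is small. In particular, $n$ is large. Implicit constants depend only
on $h$. Put
\[
 \cB=\{A\subseteq[n]:\bigl||A|-n/2\bigr|\le n^{2/3}\},\qquad
 p=\frac1{n/2-n^{2/3}}=\frac2n\bigl(1+O(n^{-1/3})\bigr).
\]
By Chernoff's bound, only $O(M_n/n^2)$ sets lie outside $\cB$. We therefore
consider families $\cF\subseteq\cB$. A \emph{member} always means a member of
$\cF$.

Let $\cC$ be a uniformly random maximal chain of $2^{[n]}$, and let
$N=|\cF\cap\cC|$. The members on $\cC$ have distinct sizes, so
\begin{equation}\label{eq:lubell}
 |\cF|=\E\sum_{A\in\cF\cap\cC}\binom n{|A|}\le\Sigma(n,k)+M_n\,\E(N-k)_+.
\end{equation}
Let $A\subsetneq B$ be sets in $\cB$. Given that $A\in\cC$, and given the part
of $\cC$ below $A$, the probability that $B\in\cC$ is
\begin{equation}\label{eq:step}
 \binom{n-|A|}{|B\setminus A|}^{-1}\le
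 \begin{cases}p&\text{if }|B\setminus A|=1,\\
 3p^2&\text{if }|B\setminus A|\ge2.\end{cases}
\end{equation}
The same bounds hold with the order reversed.

A \emph{partner assignment} gives each member fewer than $ht$ other members,
called its \emph{partners}, in such a way that in every chain of $h$ members
one is a partner of another.

\begin{lemma}\label{lem:partners}
If $T$ is a tree poset of height $h$ with $t$ elements and $\cF$ is $T$-free,
then $\cF$ has a partner assignment.
\end{lemma}

\begin{proof}
Start with $\cW_1=\cdots=\cW_h=\cF$. If $i<h$ and $A\in\cW_i$ has fewer than
$t$ proper supersets in $\cW_{i+1}$, declare them partners of $A$ and delete
$A$ from $\cW_i$. Do the same if $i>1$ and $A\in\cW_i$ has fewer than $t$
proper subsets in $\cW_{i-1}$. Make such deletions one at a time for as long
as possible.

Suppose that some $\cW_i$ is nonempty at the end. Then all of them are.
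Moreover, each $A\in\cW_i$ has at least $t$ proper supersets in $\cW_j$ for
every $j>i$, and at least $t$ proper subsets in $\cW_j$ for every $j<i$. We
can then embed $T$ greedily along its Hasse diagram, placing $x$ in
$\cW_{\rho(x)}$. This is a contradiction, so every $\cW_i$ ends up empty.

Each member has received fewer than $ht$ partners. Given members
$A_1\subsetneq\cdots\subsetneq A_h$, consider the first time that some $A_i$
is deleted from $\cW_i$. At that time $A_{i+1}$ or $A_{i-1}$ becomes a partner
of $A_i$.
\end{proof}

Fix any partner assignment. A member on $\cC$ is \emph{rising} if the next set
of $\cC$ is one of its partners, and \emph{falling} if the previous set is.
Let $N_\uparrow$ and $N_\downarrow$ count the rising and the falling members.
Let $N_*$ count the members on $\cC$ that have a partner on $\cC$ at least two
steps away. At most $k$ members on $\cC$ have no partner on $\cC$, so
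\begin{equation}\label{eq:excess}
 N\le k+N_\uparrow+N_\downarrow+N_*.
\end{equation}
Call $\cC$ \emph{regular} if $N_\uparrow\le1$, $N_\downarrow\le1$ and $N_*=0$.

\begin{lemma}\label{lem:regular}
We have $\E N=O(1)$, $\E(N_\uparrow+N_\downarrow)=O(tp)$ and
\[
 \E\bigl[(N-k)_+1_{\cC\text{ is not regular}}\bigr]=O(t^2p^2).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:step}, $\E(N_\uparrow+N_\downarrow)\le htp\,\E N$ and
$\E N_*\le3htp^2\,\E N$. Since $tp$ is small, \eqref{eq:excess} gives
$\E N=O(1)$. It follows that $\E(N_\uparrow+N_\downarrow)$ and $\E(N-k)_+$ are
$O(tp)$, and that $\E N_*=O(tp^2)$.

The number $(N_\uparrow-1)_+$ counts the rising members $A$ that lie above
another rising member. The latter condition is decided by the part of $\cC$ up
to $A$. Hence
\[
 \E(N_\uparrow-1)_+\le htp\,\E\bigl[N1_{N_\uparrow\ge1}\bigr]
 \le htp\bigl(k\,\E N_\uparrow+\E(N-k)_+\bigr)=O(t^2p^2).
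\]
The same holds for $N_\downarrow$. Put
$\Delta=(N_\uparrow-1)_++(N_\downarrow-1)_++N_*$, so that
$\E\Delta=O(t^2p^2)$. If $\cC$ is not regular, then $\Delta\ge1$, and
\eqref{eq:excess} gives $N-k\le\Delta+2\le3\Delta$.
\end{proof}

A regular chain has $N\le h+1$. If equality holds, it has one rising member
and a different falling member. We \emph{mark} some chains of $h$ members, as
follows.
\begin{enumerate}
 \item If $\cC$ is regular and $N=h$, mark $\cF\cap\cC$.
 \item If $\cC$ is regular and $N=h+1$, mark two chains: $\cF\cap\cC$ without
 its rising member, and $\cF\cap\cC$ without its falling member.
\end{enumerate}
Nothing is marked in the other cases. For a chain $Q=(Q_1,\ldots,Q_h)$ of
members, listed in increasing order, let $w(Q)$ be the probability that $Q$ is
marked. Exactly $(N-k)_+$ chains are marked when $\cC$ is regular. Thus
Lemma~\ref{lem:regular} gives
\begin{equation}\label{eq:total}
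 \E(N-k)_+\le\sum_Qw(Q)+O(t^2p^2).
\end{equation}

Let $1\le i\le k$, let $D=(D_1,\ldots,D_i)$ be an increasing chain of members,
and let $B\in\cF$. Let $w_1(D,B)$ be the total weight of the chains $Q$ that
begin with $D$ and have $Q_{i+1}=B$. Let $w_2(D,B)$ be the total weight of
those that begin with $D$ and have $B\in\{Q_{i+2},\ldots,Q_h\}$.

\begin{proposition}\label{prop:weights}
For each $1\le i\le k$, summing over the chains $D$ of $i$ members,
\[
 \sum_D\max_Bw_1(D,B)\le p+O(tp^2),\qquad \sum_D\max_Bw_2(D,B)=O(p^2).
\]
The same bounds hold with the order reversed.
\end{proposition}

\begin{proof}
Let $u(D)$ be the probability that $D$ is the list of the first $i$ members on
$\cC$. Let $v(D)$ be the probability that $D$ arises from the list of the
first $i+1$ members by deleting a rising or falling member other than the
last. Both events are decided by the part of $\cC$ up to $D_i$, and one of
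them occurs whenever a marked chain begins with $D$. Moreover,
\[
 \sum_Du(D)\le1,\qquad\sum_Dv(D)\le\E(N_\uparrow+N_\downarrow)=O(tp).
\]
Only members $B\supsetneq D_i$ need to be considered.

\smallskip
\noindent\textbf{Case 1.} $|B\setminus D_i|\ge2$.

At most two chains are marked, so~\eqref{eq:step} bounds both $w_1(D,B)$ and
$w_2(D,B)$ by $6p^2(u(D)+v(D))$.

\smallskip
\noindent\textbf{Case 2.} $|B\setminus D_i|=1$.

Here $w_2(D,B)=0$. The probability that at least one marked chain begins with
$(D,B)$ is at most $p(u(D)+v(D))$. Suppose that two marked chains do so. Then
both omitted members lie above $B$. Hence $(D,B)$ is the list of the first
$i+1$ members on $\cC$, and one of the next $h$ members is rising.
By~\eqref{eq:step}, this has probability at most $u(D)\cdot p\cdot h^2tp$.
Therefore
\[
 w_1(D,B)\le p(u(D)+v(D))+h^2tp^2u(D).
\]

Summing over $D$ proves both bounds. The marking rule is symmetric under
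reversal of the order, which gives the last assertion.
\end{proof}

\section{Growth of the tree}\label{sec:growth}

Give the members $B$ independent uniform \emph{times} $\theta_B\in[0,1]$. For
a collection $\cK$ of subfamilies of $\cF$, define
\[
 \tau(\cK)=\min_{K\in\cK}\ \max_{B\in K}\theta_B,\qquad
 \lambda(\cK)=\E\,\tau(\cK),
\]
where an empty maximum is $0$ and an empty minimum is $1$. Thus $\lambda(\cK)$
is the expected waiting time until some $K\in\cK$ has appeared. Put
\[
 \cK_1\sqcup\cK_2=\{K_1\cup K_2:K_1\in\cK_1,\ K_2\in\cK_2,\
 K_1\cap K_2=\emptyset\}.
\]
The next lemma is the gluing step in the proof of the Erd\H{o}s--S\'os
conjecture; see in particular~\cite[Section~5]{MV1}.

\begin{lemma}\label{lem:glue}
We have $\lambda(\cK_1\sqcup\cK_2)\le\lambda(\cK_1)+\lambda(\cK_2)$.
\end{lemma}

\begin{proof}
Let $\theta$ be one more independent uniform time. List the members that come
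before $\theta$ as a word $Y$, and those after it as a word $Z$, both in order
of time. Then $(Y,Z)$ is uniform among the pairs of words for which $YZ$ is an
ordering of $\cF$. Hence $\lambda(\cK)=\Pr(\tau(\cK)>\theta)$ is the
proportion of these pairs in which $Y$ contains no $K\in\cK$.

Consider a pair in which $Y$ contains an element of $\cK_1$ but no element of
$\cK_1\sqcup\cK_2$. Write $Y=Y'Y''$, where $Y'$ is the shortest prefix that
contains an element of $\cK_1$. Then $Y''$ contains no element of $\cK_2$. The
map $(Y'Y'',Z)\mapsto(Y'',Y'Z)$ is injective, because $Y'$ is also the
shortest prefix of $Y'Z$ that contains an element of $\cK_1$. So the
proportion of the pairs under consideration is at most $\lambda(\cK_2)$.
\end{proof}

For $S\subseteq\cF$ and $B\in\cF$, put
\[
 \cK-S=\{K\in\cK:K\cap S=\emptyset\},\qquad
 \cK/B=\{K\setminus\{B\}:K\in\cK\}.
\]
The first operation forbids the members of $S$, and the second makes $B$
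available from the start. We now compare their effects.

\begin{lemma}\label{lem:pivot}
Suppose that $|K|\le t$ for all $K\in\cK$. There are nonnegative functions
$\pi,\psi$ on $\cF$, with $\sum_B\pi(B)\le1$ and $\sum_B\psi(B)\le t$, such
that for all distinct members $B_1,\ldots,B_r$ and all $1\le j\le r$,
\[
 \lambda(\cK-\{B_1,\ldots,B_r\})\le\lambda(\cK/B_j)+\pi(B_1)
 +2\sum_{l=2}^r\psi(B_l).
\]
\end{lemma}

\begin{proof}
If $\cK$ is empty, take $\pi=\psi=0$. Otherwise let $K^*$ attain the minimum
in $\tau(\cK)$, with ties broken by a fixed ordering of $\cK$. Put
\[
 \pi(B)=\Pr(\tau(\cK)=\theta_B),\qquad\psi(B)=\Pr(B\in K^*).
\]
The times are almost surely distinct and positive. So the two sums are as
required, and $\pi\le\psi$.

Up to null events, $\tau(\cK)\le\theta_B$ is equivalent to
$\tau(\cK/B)<\theta_B$, and $\tau(\cK)<\theta_B$ is equivalent to
$\tau(\cK-\{B\})<\theta_B$. The time $\theta_B$ is independent of
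$\tau(\cK/B)$ and of $\tau(\cK-\{B\})$. These two events therefore have
probabilities $1-\lambda(\cK/B)$ and $1-\lambda(\cK-\{B\})$. Subtracting gives
\begin{equation}\label{eq:pivot}
 \lambda(\cK-\{B\})=\lambda(\cK/B)+\pi(B).
\end{equation}

If $\tau(\cK)<\theta_{B_1}$ and $K^*$ avoids $B_2,\ldots,B_r$, then
$\tau(\cK-\{B_1,\ldots,B_r\})<\theta_{B_1}$. Taking probabilities and
using~\eqref{eq:pivot}, we get
\[
 \lambda(\cK-\{B_1,\ldots,B_r\})\le\lambda(\cK/B_1)+\pi(B_1)
 +\sum_{l=2}^r\psi(B_l).
\]
This settles the case $j=1$. For $j\ge2$, combine it with
\[
 \lambda(\cK/B_1)\le\lambda(\cK)\le\lambda(\cK-\{B_j\})
 \le\lambda(\cK/B_j)+\psi(B_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was proved in Section~\ref{sec:construction}. For $t=h$, the
upper bound is Theorem~\ref{thm:erdos}. Let $t>h$, let $\cF\subseteq\cB$ be
$T$-free, and let $w$ be the weight from Section~\ref{sec:chains}.

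Fix a longest chain $x_1<\cdots<x_h$ of $T$. It is a path in the Hasse
diagram, and $\rho(x_i)=i$. Each of the other $t-h$ elements $y$ has a unique
neighbor $x$ that is closer to this path. We call $y$ a \emph{child} of $x$.
Let $T_x$ consist of $x$ and all its descendants. An injection is a copy of a
poset as soon as it preserves the cover relations, so copies of subtrees can
be joined along edges of the Hasse diagram.

Let $Q=(Q_1,\ldots,Q_h)$ be a chain of members. We define two kinds of
collections.
\begin{enumerate}
 \item For $x\in T$, let $\cK_x(Q)$ consist of the sets
 $\varphi(T_x\setminus\{x\})$, where $\varphi$ is a copy of $T_x$ in $\cF$
 that sends $x$ to $Q_{\rho(x)}$ and sends no other element into $Q$.
 \item For a child $y$ of $x$, let $\cK_{xy}(Q)$ consist of the sets
 $\varphi(T_y)$, where $\varphi$ is a copy of $T_y\cup\{x\}$ in $\cF$ that
 sends $x$ to $Q_{\rho(x)}$ and sends no other element into $Q$.
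\end{enumerate}
Put
\[
 \Phi_x=\sum_Qw(Q)\lambda(\cK_x(Q)),\qquad
 \Phi_{xy}=\sum_Qw(Q)\lambda(\cK_{xy}(Q)).
\]
If $x$ has no children, then $\cK_x(Q)=\{\emptyset\}$ and $\Phi_x=0$.
Otherwise $\cK_x(Q)=\bigsqcup_y\cK_{xy}(Q)$, where $y$ runs over the children
of $x$. Since $\cF$ is $T$-free, the collection $\bigsqcup_{i=1}^h\cK_{x_i}(Q)$
is empty for every $Q$, so its value of $\lambda$ is $1$. Hence
Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:branches}
 \sum_Qw(Q)\le\sum_{i=1}^h\Phi_{x_i},\qquad
 \Phi_x\le\sum_{y\text{ a child of }x}\Phi_{xy}.
\end{equation}

We claim that every child $y$ of $x$ satisfies
\begin{equation}\label{eq:edge}
 \Phi_{xy}\le\Phi_y+p+O(tp^2).
\end{equation}
We treat the case $x<y$. The other case is identical, with final segments of
$Q$ in place of initial segments. Put $i=\rho(x)$ and $j=\rho(y)$, so that
$i<j$. For a chain $D$ of $i$ members, let $\cK(D)$ consist of the images of
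the copies $\varphi$ of $T_y$ that avoid $D$ and have
$\varphi(y)\supsetneq D_i$. Let $\pi_D,\psi_D$ be the functions that
Lemma~\ref{lem:pivot} gives for $\cK(D)$. If $Q$ begins with $D$, then
\[
 \cK_{xy}(Q)=\cK(D)-\{Q_{i+1},\ldots,Q_h\},\qquad
 \cK_y(Q)\subseteq\cK(D)/Q_j.
\]
Enlarging a collection cannot increase $\lambda$. Therefore
\[
 \lambda(\cK_{xy}(Q))\le\lambda(\cK_y(Q))+\pi_D(Q_{i+1})
 +2\sum_{l=i+2}^h\psi_D(Q_l).
\]
Multiply by $w(Q)$ and sum over $Q$. This gives
\begin{align*}
 \Phi_{xy}-\Phi_y
 &\le\sum_D\sum_B\bigl(\pi_D(B)w_1(D,B)+2\psi_D(B)w_2(D,B)\bigr)\\
 &\le\sum_D\max_Bw_1(D,B)+2t\sum_D\max_Bw_2(D,B),
\end{align*}
and Proposition~\ref{prop:weights} proves~\eqref{eq:edge}.

By \eqref{eq:branches}, \eqref{eq:edge} and induction on $|T_x|$, we have
$\Phi_x\le(|T_x|-1)(p+O(tp^2))$. Since $\sum_i(|T_{x_i}|-1)=t-h$, the first
inequality in~\eqref{eq:branches} and~\eqref{eq:total} yield
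\[
 \E(N-k)_+\le(t-h)p+O(t^2p^2)=(t-h)p\,(1+O(tp)).
\]
The last step uses $t\le(h+1)(t-h)$. Substituting in~\eqref{eq:lubell} and
adding the $O(M_n/n^2)$ sets outside $\cB$ proves the theorem.
\end{proof}

\section{Centered trees}\label{sec:centered}

From now on the tree is fixed, and implicit constants may depend on it. We
will show that a typical maximal chain determines an admissible pair. We need
one more estimate. If $A,B\in\cB$ and $A^+$ denotes the set after $A$ on
$\cC$, then
\begin{equation}\label{eq:inside}
 \Pr(A^+\subseteq B\mid A\in\cC)\le2n^{2/3}p\le5n^{-1/3}.
\end{equation}
We first treat trees whose center is the least element, so that $m=0$.

\begin{proposition}\label{prop:rooted}
Let $T$ be a tree poset of height $k+1$ with a least element, and let
$\cF\subseteq\cB$ be $T$-free. There are integers
$\sigma_1,\ldots,\sigma_k\in[0,|T|]$, depending on $\cC$, with the following
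properties.
\begin{enumerate}
 \item[(i)] $\E(N-k)_+\le p\,\E(\sigma_1+\cdots+\sigma_k)+O(p^2)$.
 \item[(ii)] With probability $1-o(1)$, either $N<k$, or $\cF\cap\cC$ consists
 of exactly $k$ sets $A_1\subsetneq\cdots\subsetneq A_k$ and the pair
 $((|A_1|,\ldots,|A_k|),(\sigma_1,\ldots,\sigma_k))$ is admissible for $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $k=0$, then $\cF$ is empty and there is nothing to prove. Let $k\ge1$ and
$t=|T|$.

\smallskip
\noindent\textbf{Step 1: layers.}
Put $\cF_0=\cF$, and let $\cF_{j+1}$ consist of the members with at least $t$
proper supersets in $\cF_j$. These families decrease with $j$. A rooted tree
of height at most $j+1$ can be grown greedily upwards from any member of
$\cF_j$, avoiding the sets already in use, as long as at most $t$ sets are
used in total. In particular, $\cF_k=\emptyset$. Hence the layers
\[
 \cL_i=\cF_{k-i}\setminus\cF_{k-i+1}\qquad(1\le i\le k)
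\]
partition $\cF$. If $A\in\cL_i$, $B\in\cL_j$ and $A\subseteq B$, then
$i\le j$. Each $A\in\cL_i$ has fewer than $t$ proper supersets in $\cL_i$, and
we take these as its partners. Among any $k+1$ members two share a layer, so
this is a partner assignment and Lemma~\ref{lem:regular} applies. No member is
ever falling.

Call a maximal chain \emph{$i$-doubled} if it meets $\cL_i$ in exactly two
sets, these sets are consecutive on the chain, and it meets every other layer
exactly once. A regular chain with $N>k$ is $i$-doubled for some $i$.
Therefore
\[
 \E(N-k)_+\le\sum_{i=1}^k\Pr(\cC\text{ is $i$-doubled})+O(p^2).
\]

\noindent\textbf{Step 2: the numbers $\sigma_i$.}
If $\cC$ misses $\cL_i$, put $\sigma_i=0$. Otherwise let $A_i$ be its first
member in $\cL_i$. For $x\notin A_i$, define the maximal chain
\[
 \cC^{i,x}=\{B\in\cC:B\subseteq A_i\}\cup\{B+x:B\in\cC,\ B\supseteq A_i\},
\]
and let $\sigma_i$ be the number of $x$ for which $\cC^{i,x}$ is $i$-doubled.
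For each such $x$, the set $A_i+x$ is a partner of $A_i$. Thus $A_i$ has at
least $\sigma_i$ partners, and $\sigma_i<t$.

Condition on the part of $\cC$ up to $A_i$, and choose $x\notin A_i$ uniformly
and independently. Then $\cC^{i,x}$ has the same distribution as $\cC$. Hence
$\Pr(\cC\text{ is $i$-doubled})\le p\,\E\sigma_i$, which proves (i).

\smallskip
\noindent\textbf{Step 3: condition (A2).}
Call $\cC$ \emph{quiet} if there is no member $A\in\cC$ for which $A^+$ is
contained in a partner of $A$. By~\eqref{eq:inside} and $\E N=O(1)$, the chain
is quiet with probability $1-o(1)$. A quiet chain meets each layer at most
once, so it has $N\le k$.

Suppose that $\cC$ is quiet, $N=k$ and $|A_{i+1}|=|A_i|+1$. Let $x$ be counted
by $\sigma_i$. Then $A_i+x\in\cL_i$, so $x\notin A_{i+1}$. The member of
$\cL_{i+1}$ on $\cC^{i,x}$ has the form $B+x$, where $B\in\cC$ and
$B\supseteq A_{i+1}$. It is a partner of $A_{i+1}$, so quietness forces
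$B=A_{i+1}$. Now $\cC^{i+1,x}$ is obtained from $\cC^{i,x}$ by replacing
$A_i+x$ with $A_{i+1}$. It is therefore $(i+1)$-doubled. This proves that
$\sigma_i\le\sigma_{i+1}$.

\smallskip
\noindent\textbf{Step 4: condition (A1).}
Fix $\bs\in\{0,\ldots,t\}^k$ such that $T$ contains no copy of $R_0(\bs)$. Let
$\cG_i$ consist of the members of $\cL_i$ with at least $s_i$ partners. There
are boundedly many choices of $\bs$, so it suffices to show that $\cC$ meets
all of $\cG_1,\ldots,\cG_k$ with probability $o(1)$.

Put $\cH_k=\cG_k$, and for $i=k-1,\ldots,1$ put
\[
 \cH_i=\{A\in\cG_i:\Pr(\cC\text{ meets }\cH_{i+1}\mid A\in\cC)\ge n^{-1/4}\}.
\]
Suppose first that $\cH_1$ is empty. If $\cC$ meets every $\cG_i$, take the
largest $i$ for which it misses $\cH_i$. Then $i<k$, and $\cC$ meets both
$\cG_i\setminus\cH_i$ and $\cH_{i+1}$. The probability that such an $i$ exists
is at most $n^{-1/4}\E N=o(1)$, as required.

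Suppose now that $\cH_1$ is nonempty. We will find a copy of $T$. Working
downwards, call an element of $T$ \emph{full} if it has rank $k+1$, or if it
has rank $i\le k$ and more than $s_i$ full upper covers. The root is not full,
because $T$ contains no copy of $R_0(\bs)$. Let $T_0$ consist of the elements
$x$ such that no $y\le x$ is full. All of them have rank at most $k$.

We embed $T_0$ one element at a time, starting with the root. An element of
rank $i$ is placed in $\cH_i$. At the same moment its full upper covers, of
which there are at most $s_i$, are placed on distinct partners of its image.
To see that this is possible, let $x$ have image $A\in\cH_i$, and let
$y\in T_0$ be an upper cover of $x$. By~\eqref{eq:inside} and
$5tn^{-1/3}<n^{-1/4}$, some $B\in\cH_{i+1}$ with $B\supsetneq A$ is contained
in none of the sets used so far. Then $B$ and all its partners are unused, and
we send $y$ to $B$.

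It remains to embed the elements above the full elements already placed. If
such a full element has rank $i+1$, then its image lies in
$\cL_i\subseteq\cF_{k-i}$, and the subtree rooted at it has height at most
$k-i+1$. By Step~1, these subtrees can be added greedily. This gives a copy of
$T$ in $\cF$, a contradiction. Steps~3 and~4 together prove (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
The lower bound was proved in Section~\ref{sec:construction}. Let
$\cF\subseteq\cB$ be $T$-free. Let $\cF^-$ consist of the members that are the
least set in some copy of $T^+$ in $\cF$, and put $\cF^+=\cF\setminus\cF^-$.
Then $\cF^+$ is $T^+$-free. Also, $\cF^-$ is $T^-$-free, because a copy of
$T^-$ in $\cF^-$ would extend upwards to a copy of $T$. A member contained in
a member of $\cF^-$ belongs to $\cF^-$. So on every chain the members of
$\cF^-$ precede those of $\cF^+$.

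Put $N^\pm=|\cF^\pm\cap\cC|$. Apply Proposition~\ref{prop:rooted} to $T^+$ and
$\cF^+$, and call the resulting numbers $\sigma_{m+1},\ldots,\sigma_k$. Apply
it with the order reversed to $T^-$ and $\cF^-$, and call the resulting
numbers $\sigma_m,\ldots,\sigma_1$. Let $Y$ be the sum of $\binom n{|A|}$ over
the first $\min\{N^-,m\}$ members of $\cF^-$ and the first $\min\{N^+,k-m\}$
members of $\cF^+$ on $\cC$. Put $Y'=Y+pM_n\sum_{i=1}^k\sigma_i$. By the
equality in~\eqref{eq:lubell} and part (i) of the proposition,
\[
 |\cF|\le\E Y+M_n\,\E(N^--m)_++M_n\,\E(N^+-k+m)_+\le\E Y'+O(p^2M_n).
\]

We always have $Y\le\Sigma(n,k)\le\Lambda_n$, so $Y'\le\Lambda_n+O(M_n/n)$.
With probability $1-o(1)$, the conclusion of part (ii) holds for both
$\cF^-$ and $\cF^+$. In that event there are two cases. If $N^-+N^+<k$, then
$Y'\le(k-1)M_n+O(M_n/n)\le\Lambda_n$. Otherwise $N^-=m$ and $N^+=k-m$, and the
sizes of the members on $\cC$ form an admissible pair for $T$ with
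$(\sigma_1,\ldots,\sigma_k)$. Since $p=(2+o(1))/n$, this gives
$Y'\le\Lambda_n+o(M_n/n)$. Hence $|\cF|\le\Lambda_n+o(M_n/n)$, and the sets
outside $\cB$ add only $O(M_n/n^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The three trees are $R_1(r-1,0,\ldots,0,r'-1)$, $R_0(r-1,\ldots,r-1)$ and
$R_0(r-1,0)$. The tree $R_m(\bs)$ contains $R_m(\bs')$ exactly when
$s_i'\le s_i$ for every $i$. In (i) and (ii), the defining vector satisfies
(A2) on the middle levels, so it attains the maximum.

In (iii), consecutive levels force $\bs=\boldsymbol0$. Levels that are not
consecutive allow $\bs=(r-1,0)$, which gains $2(r-1)M_n/n$. The best two such
levels fall short of $\Sigma(n,2)$ by $(2+o(1))M_n/n$ for even $n$, and by
$(4+o(1))M_n/n$ for odd $n$.
\end{proof}

\end{document}
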